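\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setenumerate{label=(\roman*),itemsep=2pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\G{\Gamma}
\def\g{\gamma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title[Discrete subgroups with full limit sets]{An elementary construction of discrete subgroups with full limit sets}
\author{Claude}
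\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Hurtado proved that every non-compact connected real semi-simple Lie group with finite center has an infinitely generated discrete subgroup whose action on the Furstenberg boundary is minimal. We give a short proof of their theorem. It takes place in a single linear representation and keeps track of a single convergent series. Besides the basic structure theory of semi-simple groups, it needs only linear algebra and the Weierstrass preparation theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $G$ is a non-compact connected real semi-simple Lie group with finite center, $P$ is a minimal parabolic subgroup, and $\F=G/P$ is the Furstenberg boundary. A subgroup of $G$ acts \emph{minimally} on $\F$ if all its orbits are dense. For a Zariski-dense discrete subgroup, this says that its limit set is the whole of $\F$. Lattices act minimally, and one may ask about the converse (see Lee--Oh \cite[Question 1.5]{LO}):

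\begin{question}\label{ques}
When $G$ has real rank at least two, can a discrete subgroup other than a lattice act minimally on $\F$?
\end{question}

In rank one, infinite normal subgroups of infinite index in uniform lattices are examples. For simple groups of higher rank, Margulis' normal subgroup theorem rules these out. Dey and Hurtado \cite{DH} showed that the answer to Question~\ref{ques} is nevertheless positive, and they later used their construction to obtain actions that are minimal but not ergodic \cite{DH2}. We know of no other proof of their theorem.

\subsection{Main result}
The purpose of this note is to give an elementary and self-contained proof of that theorem.

\begin{theorem}[Dey--Hurtado {\cite[Thm.~1.6]{DH}}]\label{thm:main}
Let $G$ be a non-compact connected real semi-simple Lie group with finite center. Then some infinitely generated discrete subgroup $\G$ of $G$ acts minimally on $G/P$.
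\end{theorem}

\begin{remark}
As in \cite{DH}, the group $\G$ is free, and it can be found inside a given Zariski-dense subgroup that acts minimally; see Theorem~\ref{thm:sub}. Its critical exponents can be made arbitrarily small; see Remark~\ref{rem:exp}.
\end{remark}

\subsection{Idea of the proof of Theorem \ref{thm:main}}
We keep the outline of \cite{DH}. Free generators are added one at a time, each chosen so that the group stays small, and smallness leaves room to place the next generator almost anywhere. For Kleinian groups, this use of free products with small exponents of convergence goes back to Patterson \cite{Patterson}.

In \cite{DH}, a combination theorem \cite{DK} shows that the intermediate groups are Anosov. Their critical exponents are estimated by counting words, using one representation of $G$ for each simple root. A theorem of Dey--Kim--Oh \cite{DKO} then bounds the Hausdorff dimension of the limit set, and a dimension estimate for unions of Schubert varieties provides the room for the next generator. Discreteness of the union is deduced from the Margulis lemma.

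None of these tools is used here. We let $G$ act on one Euclidean space $V$ with $\F\subset\mathbb{P}(V)$, and write $\kappa(g)$ for the ratio of the second singular value of $g$ to the first. The only estimate carried through the induction is an upper bound on
\[
 \sum_{\g\ne1}\kappa(\g)^s,
\]
where $s>0$ is small and fixed.

The main point is Lemma~\ref{lem:key}: if this series converges for a finitely generated group, then for almost every unit vector $x$ with $[x]\in\F$, the ratios $\|\g x\|/\|\g\|$ are bounded away from zero. Indeed, the ratio changes by $O(\kappa(\g))$ along an edge of the Cayley graph at $\g$, and one integration shows that the \emph{relative} changes are summable over the whole group. The lemma lets us adjoin an element close to a multiple of a generic rank one operator. The new words add a geometric series with arbitrarily small sum, and this one bound gives freeness, the next inductive hypothesis, and the discreteness of the union.

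Several ingredients are borrowed. The ping-pong with nearly rank one operators is that of Tits \cite{Tits}, with a norm estimate of the kind used by Benoist \cite{Benoist}. Generic choices of fixed points, as in Proposition~\ref{prop:pair}, are made for Anosov groups in \cite[\S3.1]{DH} and \cite[\S10]{DGK}. Lemma~\ref{lem:ineq}\ref{ineq:2} is a variant of the standard estimate on the motion of singular directions; compare \cite[Lem.~A.4]{BPS}. Everything we need from these sources is proved below.

\section{Preliminaries}

This section sets up the representation and records some elementary estimates in it.

\subsection{Basic notions}\label{sec:basic}
The structure theory in this paragraph can be found in \cite[Ch.~VI, VII]{Knapp}. Let $\mf g$ be the Lie algebra of $G$, with Killing form $B$ and Cartan involution $\theta$. Let $G=KAN=KA^+K$ be corresponding Iwasawa and Cartan decompositions, where $A^+$ is the closed positive chamber. The group $K$ is compact and connected, $P$ is the normalizer of $\mf n=\operatorname{Lie}N$, and $G=KP$. Some $w_0\in K$ satisfies $\Ad(w_0)\mf n=\theta\mf n$. For the inner product $-B(\cdot,\theta\,\cdot)$, the map $\theta$ and the group $\Ad K$ are orthogonal, and so is the restricted root space decomposition.

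Let $d=\dim\mf n$. As $G$ is non-compact, $0<d<\dim\mf g$. We let $G$ act on
\[
 V\coloneqq\textstyle\bigwedge^d\mf g
\]
through the adjoint representation; the action need not be faithful. The space $V$ inherits a $K$-invariant inner product $(\cdot,\cdot)$ with norm $\|\cdot\|$. From $B$ it also inherits a $G$-invariant symmetric bilinear form $\<\cdot,\cdot\>$. The two are related by
\[
 \<u,v\>=(Ju,v),
\]
where $J=\bigwedge^d(-\theta)$ is an orthogonal involution commuting with $K$.

Let $v_0$ be a unit vector on the line $\bigwedge^d\mf n$. The stabilizer of this line is $P$, so we may identify $\F$ with the orbit $G[v_0]=K[v_0]\subset\mathbb P(V)$. The unit vectors representing points of $\F$ form the set
\[
 X\coloneqq\{\pm kv_0:\ k\in K\}.
\]
Since $Jv_0=\pm w_0v_0$, we have $JX=X$. We give $X$ the probability measure $dx$ invariant under the transitive action of $K\times\{\pm1\}$. It has full support.

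We use the operator norm on $\End V$, and write $T^*$ for the adjoint of $T$ with respect to $\<\cdot,\cdot\>$. Since $\|u\|=\max_{\|v\|=1}\<u,v\>$, we have $\|T^*\|=\|T\|$. For $g\in G$ we have $g^*=g^{-1}$, and hence $\|g^{-1}\|=\|g\|$. For $x,y\in V$, let $x\otimes y$ be the operator $v\mapsto\<y,v\>x$. Then
\begin{equation}\label{eq:tensor}
 (x\otimes y)^*=y\otimes x
 \quad\text{and}\quad
 g(x\otimes y)h^{-1}=gx\otimes hy\qquad(g,h\in G).
\end{equation}
The set $\RR\coloneqq\{x\otimes y:\ x,y\in X\}$ is compact and consists of operators of rank one and norm one.

\begin{lemma}\label{lem:cartan}
Each $g\in G$ attains its norm at a vector of $X$. Each operator in $\RR$ is a limit of operators $\lambda g$ with $\lambda\in\R$ and $g\in G$.
\end{lemma}

\begin{proof}
For $a\in A^+$, the operator $\Ad(a)$ is symmetric and positive, with eigenvalues $\ge1$ on $\mf n$ and $\le1$ on $\mf n^\perp$. Thus $av_0=\|a\|v_0$, and $g=kak'$ attains its norm at $k'^{-1}v_0$.

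If $a$ is in the interior of $A^+$, the eigenvalues on $\mf n$ are $>1$, so the top eigenvalue of $a$ on $V$ is simple. Hence $a^m/\|a^m\|$ converges to the orthogonal projection onto $\R v_0$, which is $v_0\otimes Jv_0\in\RR$. By \eqref{eq:tensor}, multiplying this operator by a sign and by elements of $K$ on both sides gives all of $\RR$.
\end{proof}

\subsection{Singular values}
If $T\in\End V$ is nonzero, with singular values $\sigma_1\ge\sigma_2\ge\cdots$, put
\[
 \kappa(T)\coloneqq\frac{\sigma_2(T)}{\sigma_1(T)}=\frac{\|\bigwedge^2T\|}{\|T\|^2}.
\]
The function $\kappa$ is continuous and invariant under scaling, and $\kappa(1)=1$. For $g\in G$ and $x\in X$, put
\[
 \hat g\coloneqq g/\|g\|\in\End V
 \quad\text{and}\quad
 f_x(g)\coloneqq\|\hat gx\|\in(0,1].
\]

\begin{lemma}\label{lem:ineq}
Let $g,h\in G$ and $x,y\in X$, and let $u$ be a unit vector at which $g$ attains its norm. Then:
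\begin{enumerate}
 \item\label{ineq:1} $f_x(g)\ge|(u,x)|$;
 \item\label{ineq:2} $f_x(hg)\le f_x(g)+\|h\|^2\kappa(g)$;
 \item\label{ineq:3} $|\<y,\hat gx\>|\ge f_x(g)f_y(g^{-1})-\kappa(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(u,x)u+v$ with $v\perp u$. By the singular value decomposition, $gv\perp gu$ and $\|gv\|\le\kappa(g)\|g\|$. The orthogonality gives \ref{ineq:1}, and consequently
\[
 \|hgx\|\le f_x(g)\|hg\|+\|h\|\,\kappa(g)\|g\|.
\]
As $\|g\|\le\|h^{-1}\|\|hg\|=\|h\|\|hg\|$, dividing by $\|hg\|$ gives \ref{ineq:2}.

For \ref{ineq:3}, choose unit vectors $x',y'\in V$ such that $\<y',\hat gx\>=f_x(g)$ and $\<y,\hat gx'\>=\|\hat g^*y\|=f_y(g^{-1})$. The determinant
\[
 \<y,\hat gx\>\<y',\hat gx'\>-\<y,\hat gx'\>\<y',\hat gx\>
 =(Jy\wedge Jy',\,\hat gx\wedge\hat gx')
\]
has absolute value at most $\|\bigwedge^2\hat g\|=\kappa(g)$. Since $|\<y',\hat gx'\>|\le1$, the claim follows.
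\end{proof}

\subsection{An integrability estimate}
The next fact is classical.

\begin{lemma}\label{lem:int}
Let $p$ be a homogeneous polynomial on $V$ that is not identically zero on $X$. Then $\int_X|p(x)|^{-s}dx<\infty$ for all small $s>0$. In particular, $p\ne0$ almost everywhere on $X$.
\end{lemma}

\begin{proof}
The integral equals $\int_K|\varphi|^{-s}dk$, where $\varphi(k)=p(kv_0)$ is a nonzero real analytic function on $K$. By compactness, it is enough to check integrability near each zero of $\varphi$. As $K$ is connected, the Taylor series there is nonzero. So there are analytic coordinates $(t,z)$ centered at this zero, with $t\in\R$, in which $\varphi(t,0)$ vanishes to a finite order $m$.

The Weierstrass preparation theorem \cite[\S6.1]{KP} says that, on a small box, $\varphi$ is the product of a nowhere vanishing analytic function and a monic polynomial of degree $m$ in $t$ with coefficients analytic in $z$. Let $\zeta_1,\dots,\zeta_m$ be the complex roots of this polynomial for a given $z$. After shrinking the box, we get $|\varphi(t,z)|\ge c\min_j|t-\operatorname{Re}\zeta_j|^m$ with $c>0$ independent of $z$. For $s<1/m$, the integral of $|\varphi(t,z)|^{-s}$ in $t$ is therefore bounded uniformly in $z$.
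\end{proof}

Applying the lemma to $p=(v_0,\cdot)$, we fix for the rest of the paper an exponent $s\in(0,1]$ such that
\[
 I\coloneqq\int_X|(v_0,x)|^{-s}dx<\infty .
\]
Note that $I\ge1$. By invariance of the measure, the integral does not change if $v_0$ is replaced by any $u\in X$. So Lemmas~\ref{lem:cartan} and~\ref{lem:ineq}\ref{ineq:1} give
\begin{equation}\label{eq:moment}
 \int_Xf_x(g)^{-s}dx\le I\qquad\text{for all }g\in G.
\end{equation}

\section{Main construction}\label{sec:main}

For a countable subgroup $\G$ of $G$, let
\[
 Q(\G)\coloneqq\sum_{\g\in\G\smallsetminus\{1\}}\kappa(\g)^s.
\]
Choose a sequence $(R_n)$ in $\RR$ that has every point of $\RR$ as a subsequential limit. We shall find elements $g_1,g_2,\dots$ of $G$ such that the groups $\G_n$ generated by $g_1,\dots,g_n$ satisfy:

\begin{condition}\label{cdn}
For every $n\ge1$,
\begin{enumerate}
 \item\label{cdn:1} $g_1,\dots,g_n$ is a free basis of $\G_n$;
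 \item\label{cdn:2} $Q(\G_n)<I^{-2}$;
 \item\label{cdn:3} $\|\lambda_ng_n-R_n\|\le1/n$ for some $\lambda_n\in\R$.
\end{enumerate}
\end{condition}

The induction starts from the trivial group $\G_0$, which satisfies \ref{cdn:1} and \ref{cdn:2}. For the rest of this section, fix $n\ge1$ and suppose that $\G_{n-1}$ satisfies \ref{cdn:1} and \ref{cdn:2}.

\subsection{Choosing a pair of points}
The element $g_n$ will be close to a multiple of $x_1\otimes x_{-1}$, for a pair supplied by the following statement.

\begin{proposition}\label{prop:pair}
For almost every $(x_1,x_{-1})\in X^2$, there is $c\in(0,1)$ such that for all $\g\in\G_{n-1}$ and $i,j\in\{\pm1\}$,
\begin{equation}\label{eq:trans}
 |\<x_i,\hat\g x_j\>|\ge2c
 \qquad\text{whenever }\g\ne1\text{ or }i\ne j.
\end{equation}
\end{proposition}

The proof rests on the next lemma, which is the only place where finite generation is used.

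\begin{lemma}[Key lemma]\label{lem:key}
For almost every $x\in X$, we have $\inf_{\g\in\G_{n-1}}f_x(\g)>0$.
\end{lemma}

\begin{proof}
Put $r_x(\g)=\kappa(\g)/f_x(\g)$. By \eqref{eq:moment},
\[
 \int_X\sum_{\g\in\G_{n-1}}r_x(\g)^s\,dx\le I\bigl(1+Q(\G_{n-1})\bigr)<\infty.
\]
As $s\le1$, the sum $L_x=\sum_{\g\in\G_{n-1}}r_x(\g)$ is therefore finite for almost every $x$.

Let $S\ni1$ be a finite symmetric generating set of $\G_{n-1}$, and let $C=\max_{h\in S}\|h\|^2$. By Lemma~\ref{lem:ineq}\ref{ineq:2}, for all $h\in S$ and $\g\in\G_{n-1}$,
\[
 f_x(h\g)\le f_x(\g)\bigl(1+Cr_x(\g)\bigr)\le f_x(\g)\exp\bigl(Cr_x(\g)\bigr).
\]
Given $\g$, choose pairwise distinct elements $\g=\g_0,\g_1,\dots,\g_m=1$ with $\g_{i+1}\in S\g_i$. Applying the inequality at each step gives $1=f_x(1)\le f_x(\g)\exp(CL_x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
By Lemmas~\ref{lem:key} and~\ref{lem:ineq}\ref{ineq:3}, for almost every pair there is $b>0$ such that $|\<x_i,\hat\g x_j\>|\ge b-\kappa(\g)$ for all $\g,i,j$. Since $Q(\G_{n-1})<\infty$, this is at least $b/2$ for all but finitely many $\g$. As $\G_{n-1}$ is countable, it remains to show that each of the numbers $\<x_i,\g x_j\>$ with $\g\ne1$ or $i\ne j$ is nonzero for almost every pair.

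Suppose that $i\ne j$. For fixed $x_j$, the linear form $\<\cdot,\g x_j\>$ is nonzero at $J\g x_j/\|\g x_j\|\in X$. We conclude by Lemma~\ref{lem:int} and Fubini's theorem.

Suppose that $i=j$ and $\g\ne1$. By \eqref{eq:moment} and the Cauchy--Schwarz inequality, $\int_X\bigl(f_x(\g)f_x(\g^{-1})\bigr)^{-s/2}dx\le I$. So some $x\in X$ satisfies
\[
 \bigl(f_x(\g)f_x(\g^{-1})\bigr)^s\ge I^{-2}>Q(\G_{n-1})\ge\kappa(\g)^s.
\]
By Lemma~\ref{lem:ineq}\ref{ineq:3}, the quadratic form $v\mapsto\<v,\g v\>$ is nonzero at this $x$, and Lemma~\ref{lem:int} applies again.
\end{proof}

\subsection{Ping-pong}
Freeness and the bound on $Q$ come from the same computation.

\begin{proposition}\label{prop:pingpong}
Let $x_1,x_{-1}\in X$ and $c\in(0,1)$ satisfy \eqref{eq:trans}. For all small enough $\epsilon>0$, the following holds. If $g\in G$ and $\lambda\in\R$ satisfy
\[
 \|\lambda g-x_1\otimes x_{-1}\|\le\epsilon,
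\]
then the homomorphism $\G_{n-1}\star\Z\to G$ that extends the inclusion and sends the generator of $\Z$ to $g$ is injective, and its image $\G'$ has $Q(\G')<I^{-2}$.
\end{proposition}

\begin{proof}
Assume that $\epsilon\le c^2/2$; in particular $\lambda\neq0$. For $e=\pm1$, let $T_e=\lambda g^e$. Taking adjoints in the hypothesis, we get $\|T_e-x_e\otimes x_{-e}\|\le\epsilon$ for both signs. So $T_e$ has norm at most $2$, and norm at most $\epsilon$ on a hyperplane. Hence $\|\bigwedge^2T_e\|\le2\epsilon$.

Every element of the free product outside $\G_{n-1}$ is represented by a word
\begin{equation}\label{eq:word}
 w=\g_lg^{e_l}\cdots\g_1g^{e_1}\g_0,
 \qquad l\ge1,\quad e_i=\pm1,\quad\g_i\in\G_{n-1},
\end{equation}
in which $\g_i\ne1$ whenever $0<i<l$ and $e_{i+1}=-e_i$. On $V$, this word acts as a nonzero multiple of
\[
 W=\hat\g_lT_{e_l}\cdots\hat\g_1T_{e_1}\hat\g_0.
\]

We claim that $\|W\|\ge c^{l+1}$. Put $e_0=e_1$ and $e_{l+1}=e_l$, and let $D_e\subset V$ be the closed ball of radius $c$ around $x_e$. For $0\le i\le l$, we have $\g_i\ne1$ or $-e_{i+1}\ne e_i$. So \eqref{eq:trans} gives
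\begin{equation}\label{eq:step}
 |\<x_{-e_{i+1}},\hat\g_iv\>|\ge2c-c=c\qquad\text{for all }v\in D_{e_i}.
\end{equation}
Let $i<l$ and $v\in D_{e_i}$, and write $t=\<x_{-e_{i+1}},\hat\g_iv\>$. Since $\|v\|\le2$,
\[
 \|T_{e_{i+1}}\hat\g_iv-tx_{e_{i+1}}\|\le2\epsilon\le c^2\le c|t|.
\]
Thus $T_{e_{i+1}}\hat\g_iv\in tD_{e_{i+1}}$ with $|t|\ge c$. Start from $v=x_{e_0}$, apply this for $i=0,\dots,l-1$, and then use \eqref{eq:step} for $i=l$. The result is $|\<x_{-e_{l+1}},Wx_{e_0}\>|\ge c^{l+1}$, which proves the claim.

As $\|\bigwedge^2(\cdot)\|$ is submultiplicative and $2l+2\le4l$, we obtain
\[
 \kappa(w)=\frac{\|\bigwedge^2W\|}{\|W\|^2}
 \le\Bigl(\frac{2\epsilon}{c^4}\Bigr)^l\prod_{i=0}^l\kappa(\g_i).
\]
Now sum over all words \eqref{eq:word}. For each $l$ there are $2^l$ choices of signs, and $\sum_{\g\in\G_{n-1}}\kappa(\g)^s=1+Q(\G_{n-1})\le2$. Therefore
\[
 \sum_w\kappa(w)^s\le\sum_{l\ge1}2^l\,2^{l+1}\Bigl(\frac{2\epsilon}{c^4}\Bigr)^{sl}.
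\]
For small $\epsilon$, the sum of this geometric series is less than $I^{-2}-Q(\G_{n-1})$, a number in $(0,1]$. Then $Q(\G')<I^{-2}$. Moreover, every word \eqref{eq:word} has $\kappa(w)<1$, so it is not the identity of $G$.
\end{proof}

\subsection{Proof of the inductive step}\label{sec:step}
The pairs given by Proposition~\ref{prop:pair} are dense in $X^2$, so one of them satisfies $\|x_1\otimes x_{-1}-R_n\|\le1/(2n)$. For this pair, take $\epsilon\le1/(2n)$ as in Proposition~\ref{prop:pingpong}. By Lemma~\ref{lem:cartan}, there are $g_n\in G$ and $\lambda_n\in\R$ with $\|\lambda_ng_n-x_1\otimes x_{-1}\|\le\epsilon$. Proposition~\ref{prop:pingpong} gives items \ref{cdn:1} and \ref{cdn:2} of Condition~\ref{cdn}, and the triangle inequality gives \ref{cdn:3}. \qed

\section{Proof of Theorem \ref*{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\G=\bigcup_n\G_n$, with $\G_n$ as in Section~\ref{sec:main}. By Condition~\ref{cdn}\ref{cdn:1}, $\G$ is free of infinite rank, so it is not finitely generated.

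By Condition~\ref{cdn}\ref{cdn:2}, $Q(\G)=\sup_nQ(\G_n)\le1$. Hence the open neighborhood $\{g\in G:\kappa(g)>1/2\}$ of the identity contains only finitely many elements of $\G$, and $\G$ is discrete.

Finally, let $x,y\in X$. The operator $y\otimes Jx$ belongs to $\RR$ and sends $x$ to $y$. By Condition~\ref{cdn}\ref{cdn:3}, a subsequence of $(\lambda_ng_n)$ converges to it. Along this subsequence, $g_n[x]\to[y]$. Thus every $\G$-orbit in $\F$ is dense.
\end{proof}

\begin{remark}\label{rem:exp}
Write $g=kak'$ with $a\in A^+$, and let $\mu(g)=\log a$. The $d$-th largest eigenvalue of $\Ad(a)$ is $\min_\alpha\exp\alpha(\mu(g))$, where $\alpha$ runs over the simple roots, and the next one is $1$. So $\kappa(g)=\max_\alpha\exp(-\alpha(\mu(g)))$. It follows that $\sum_{\g\in\G}\exp(-s\alpha(\mu(\g)))\le2$ for each simple root $\alpha$. The critical exponents of $\G$ with respect to the simple roots are thus at most $s$, and $s$ could have been chosen as small as we wished.
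\end{remark}

The same proof works inside a subgroup, as in \cite[Thm.~4.1]{DH}. An element of $G$ is \emph{loxodromic} if the hyperbolic part of its Jordan decomposition is conjugate into the interior of $A^+$. When $G$ is algebraic, every Zariski-dense subgroup contains such an element \cite[Thm.~6.36]{BQ}.

\begin{theorem}\label{thm:sub}
Let $\Delta$ be a subgroup of $G$ that contains a loxodromic element and acts minimally on $\F$. Then the group $\G$ in Theorem~\ref{thm:main} can be chosen inside $\Delta$.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of $\{\lambda g:\ \lambda\in\R,\ g\in\Delta\}$ in $\End V$. It suffices to show that $\RR\subset Z$, since $g_n$ can then be taken in $\Delta$ in \S\ref{sec:step}.

A loxodromic $h\in\Delta$ has exactly one eigenvalue of maximal modulus on $V$, counted with multiplicity, so $\kappa(h^m)\to0$. Write $h^m=k_ma_mk_m'$ with $a_m\in A^+$. The symmetric operators $\hat a_m$ fix $v_0$ and have norm $\kappa(h^m)$ on $v_0^\perp$, so they converge to $v_0\otimes Jv_0$. By compactness of $K$, the set $Z$ contains some $x\otimes y\in\RR$. By \eqref{eq:tensor}, it contains all multiples of $gx\otimes g'y$ for $g,g'\in\Delta$. Since the $\Delta$-orbits of $[x]$ and $[y]$ are dense in $\F$, it contains $\RR$.
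\end{proof}

\end{document}
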